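\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ldim}{\operatorname{ldim}}
\newcommand{\cgS}{\mathcal{S}}
\newcommand{\cgC}{\mathcal{C}}

\begin{document}

\title{Local Dimension, Excluded Minors and Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Local dimension is known to be bounded for posets whose cover graphs have bounded path-width, and unbounded for posets whose cover graphs are planar or have tree-width $3$. We locate the boundary exactly. The posets with cover graphs in a minor-closed class have bounded local dimension if and only if the class omits a member of an explicit family of planar graphs. The proof rests on a second characterization: among posets of bounded clique-width, large local dimension is always caused by a nested system of standard examples. We also show that Dilworth's bound on dimension in terms of width is best possible for local dimension, answering a question of Barrera-Cruz, Prag, Smith, Taylor and Trotter.
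\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite. The \emph{dimension} of a poset $P$, introduced by Dushnik and Miller~\cite{DM}, is the least number of linear extensions whose intersection is $P$. The basic obstruction to small dimension is the \emph{standard example} of order $n$. It has points $x_1,\dots,x_n,y_1,\dots,y_n$, with $x_i<y_j$ exactly when $i\ne j$, and its dimension is $n$.

Local dimension was proposed by Ueckerdt in 2016. A \emph{partial linear extension}, or \emph{ple}, of $P$ is a linear extension of a subposet. A family of ple's covering $P$ is a \emph{local realizer} if, whenever $x\not\le y$ in $P$, some member contains both points and puts $y$ below $x$. The \emph{local dimension} $\ldim(P)$ is the least $d$ for which there is a local realizer in which every point occurs at most $d$ times. It is monotone, self-dual and at most $\dim(P)$.

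Standard examples have local dimension at most $3$, so it is natural to ask what does make this parameter large. Barrera-Cruz, Prag, Smith, Taylor and Trotter~\cite{BPSTT} proved that it is bounded in terms of the path-width of the cover graph, but not in terms of its tree-width. Bosek, Grytczuk and Trotter~\cite{BGT} then showed that it is unbounded for planar posets.

Our main theorems are in Section~\ref{sec:sgt}. The first determines all minor-closed classes of cover graphs on which local dimension is bounded. The second identifies the configuration responsible for large local dimension in every class of bounded clique-width. The obstructions are described in Section~\ref{sec:force}. Section~\ref{sec:width}, which is independent of the rest, settles the second problem listed in~\cite{BPSTT}. The closing section records what we have not been able to do.

We use the following conventions.
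\begin{enumerate}
\item We write $[n]$ for $\{1,\dots,n\}$. In statements about $P$, ``below'' and ``above'' allow equality.
\item Edges of a cover graph are directed upwards. A \emph{path} may ignore the directions, while a \emph{directed path} respects them.
\item In arguments that use Ramsey's theorem, a quantity is \emph{large} if it can be made to exceed any prescribed bound by enlarging the constant in the hypothesis.
\end{enumerate}

\section{Forcing Large Local Dimension}\label{sec:force}

A \emph{standard tree} with branching $n$ and height $h$ in $P$ consists of a point $x_\tau$ for each non-empty word $\tau$ over $[n]$ of length at most $h$, and a point $y_\rho$ for each word $\rho$ of length $h$, subject to one requirement:
\[
\text{if $\rho$ begins with $\sigma j$, then $x_{\sigma i}\le y_\rho$ if and only if $i\ne j$.}
\]
The points $y_\rho$ are the \emph{leaves}, and $y_\rho$ is \emph{under} $\tau$ when $\rho$ begins with $\tau$. The words $\sigma i$ are the \emph{children} of $\sigma$, and they are \emph{siblings}. The \emph{order} of the tree is $\min\{n,h\}$.

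\begin{lemma}\label{lem:lower}
If $P$ contains a standard tree of order greater than $d(d+1)^2$, then $\ldim(P)>d$.
\end{lemma}
\begin{proof}
Suppose there is a local realizer using each point at most $d$ times. Write $\rho|\ell$ for the prefix of $\rho$ of length $\ell$. For each leaf $y_\rho$ and each $\ell\in[d+1]$, choose a ple in which $y_\rho<x_{\rho|\ell}$. Two values $\ell<\ell'$ receive the same ple. Color the leaf $(\ell,\ell',t)$, where this ple holds the $t$-th occurrence of $x_{\rho|\ell}$.

There are fewer colors than letters. Working from the leaves to the empty word, give each word a color shared by two of its children. Let $(\ell,\ell',t)$ be the color of the empty word. Then there are a word $\sigma$ of length $\ell'-1$, letters $i\ne j$, and leaves $y$ under $\sigma i$ and $y'$ under $\sigma j$, both of this color. Their words have the same prefix of length $\ell$, so they determine the same ple. In it, $y<x_{\sigma i}\le y'<x_{\sigma j}\le y$, which is impossible.
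\end{proof}

The \emph{Kelly graph} with $n$ \emph{cells} has vertices $w_i,z_i$ for $0\le i\le n$ and $x_i,y_i$ for $i\in[n]$. Cell $i$ consists of the six directed edges
\[
w_{i-1}w_i,\qquad z_iz_{i-1},\qquad x_iw_i,\qquad x_iz_{i-1},\qquad w_{i-1}y_i,\qquad z_iy_i.
\]
Apart from a few vertices at its ends, this is the cover graph of Kelly's planar poset~\cite{Kelly}. There is a directed path from $x_i$ to $y_j$ exactly when $i\ne j$.

The \emph{Kelly tree} $R(n,h)$ is a rooted graph defined by recursion. The graph $R(n,0)$ is a single vertex. To form $R(n,h+1)$, take the Kelly graph with $n$ cells, rooted at $w_0$, and identify each $y_i$ with the root of its own copy of $R(n,h)$. These graphs are planar and have tree-width at most $3$. The next result, and the idea of gluing Kelly posets at cut vertices, are essentially from~\cite{BGT}.

\begin{theorem}\label{thm:kelly}
Kelly trees are cover graphs of posets with arbitrarily large local dimension.
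\end{theorem}
\begin{proof}
Use the directions given above. The root of each Kelly graph is below all of its vertices $y_i$. Hence the vertices $x_i$ of all the Kelly graphs, together with the innermost copies of $R(n,0)$, form a standard tree with branching $n$ and height $h$. Apply Lemma~\ref{lem:lower}.
\end{proof}

\section{Local Dimension and Width}\label{sec:width}

Dilworth~\cite{Dil} showed that dimension is at most width. Standard examples show that this is sharp for dimension, but they give no information about local dimension. Whether the bound is sharp for local dimension was asked in~\cite{BPSTT}.

\begin{theorem}\label{thm:width}
For every $w\ge1$, there is a poset of width $w$ whose local dimension is $w$.
\end{theorem}
\begin{proof}
Assume $w\ge2$. A \emph{scaffold} consists of disjoint non-empty linearly ordered sets $X(t,i)$, for $t\in[N]$ and $i\in[w]$, and a graph $\Gamma$ on their union. Every edge $ab$ has $a\in X(t,i)$ and $b\in X(t+1,j)$ with $i\ne j$, and the edges between any two of the sets form an order-preserving matching.

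A scaffold defines a poset $P$ covered by the $w$ chains $C_i=X(1,i)<\dots<X(N,i)$. For $x\in X(t,i)$ and $y\in X(t',j)$ with $i\ne j$, put $x<y$ in two cases:
\begin{itemize}
\item $t'\ge t+2$;
\item $t'=t+1$, and some edge $ab\neq xy$ between the two sets has $x\le a$ and $b\le y$.
\end{itemize}
This relation is transitive, and the ends of each edge of $\Gamma$ are incomparable.

Let $s=4w^4$. We first find a scaffold of girth greater than $s$ with at least $w-1-\frac1{4w}$ edges per vertex. Start with one-point sets and all permitted edges. This gives $(w-1)(1-1/N)$ edges per vertex.

Now use the familiar homology cover. Given a scaffold with edge set $E$, replace each set $X$ by $X\times[M]^E$, ordered lexicographically. For each edge $e=ab$, join $(a,\xi)$ to $(b,\xi+\mathbf 1_e)$ whenever both points exist. The result is a scaffold, and the number of edges per vertex is multiplied by $1-1/M$. A cycle in the new graph projects to a closed non-backtracking walk that uses each edge equally often in both directions. Such a walk is not a cycle, so the girth increases. Repeating this $s$ times, with $N$ and $M$ large, gives the required scaffold. Let $n_0$ be its number of vertices.

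Finally, take $M'>4w^2s$. Replace each vertex $a$ by the \emph{fibre} $\{a\}\times[M']$, and each edge $ab$ by the edges $(a,\xi)(b,\xi)$. Let $P$ be the poset of this last scaffold, and let $n=M'n_0$ be its size.

Let $L$ be a ple of $P$, and let $e(L)$ count the edges $ab$ with $b<a$ in $L$. Suppose $ab$ and $a'b'$ are two such edges from $C_i$ to $C_j$, with $a<a'$. Then $a<b'$ in $P$, so $b<a<b'<a'$ in $L$. Thus fewer than $w^2$ of the counted edges pass over any one gap of $L$. Cut $L$ into segments of $s$ points, the last possibly shorter. At most $w^2|L|/s$ counted edges join different segments, and each segment induces a forest. Hence
\[
e(L)\le(1+w^2/s)|L|.
\]
Since $L$ visits the fibres of each chain in order, all but at most $n_0$ segments meet at most one fibre of each chain. In such a segment, each component of the forest has at most $w$ vertices. So we also have
\[
e(L)\le(1+w^2/s-1/w)|L|+sn_0.
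\]

Suppose a local realizer uses each point at most $w-1$ times. The members containing one fixed point together cover $P$. Apply the second estimate to these members and the first estimate to the others. Every edge is counted at least once, so
\[
\Bigl(w-1-\frac1{4w}\Bigr)n\le\Bigl(1+\frac{w^2}{s}\Bigr)(w-1)n-\frac nw+wsn_0<\Bigl(w-1-\frac1{2w}\Bigr)n.
\]
This contradiction gives $\ldim(P)\ge w$. By Dilworth's bound, both the width and the local dimension equal $w$.
\end{proof}

\section{Connections with Structural Graph Theory}\label{sec:sgt}

A \emph{decomposition} of $P$ is a rooted binary tree whose terminal nodes are the points of $P$. For a node $u$, let $V(u)$ be the set of points descending from $u$. Two points of $V(u)$ have the same \emph{type at $u$} if they are related in the same way to every point outside $V(u)$. They then have the same type at every ancestor of $u$. A \emph{$K$-decomposition} has at most $K$ types at each node. As is well known, a class of posets has bounded \emph{clique-width} exactly when its members have $K$-decompositions for a fixed $K$.

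Suppose the cover graph has a tree-decomposition with bags of size at most $k$. Make the host tree binary and attach each point to a bag containing it. We obtain a decomposition in which every path leaving $V(u)$ meets a set $S(u)$ of at most $k$ vertices. In particular, it is a $4^k$-decomposition.

For dimension, the picture is due to Joret, Micek, Pilipczuk and Walczak~\cite{JMPW}. They proved that dimension is bounded on a minor-closed class of cover graphs exactly when the class omits the cover graph of some Kelly poset. They also proved the following theorem, which we will use.

\begin{theorem}[\cite{JMPW}]\label{thm:jmpw}
For all $K$ and $n$, every poset with a $K$-decomposition and sufficiently large dimension contains the standard example of order $n$.
\end{theorem}

Here are the corresponding results for local dimension.

\begin{theorem}\label{thm:minor}
Let $\cgC$ be a minor-closed class of graphs. The posets whose cover graphs belong to $\cgC$ have bounded local dimension if and only if some Kelly tree does not belong to $\cgC$.
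\end{theorem}

\begin{theorem}\label{thm:cw}
For all $K$ and $n$, there is an integer $d$ such that if $P$ has a $K$-decomposition and $\ldim(P)>d$, then $P$ or its dual contains a standard tree of order $n$.
\end{theorem}

Lemma~\ref{lem:lower} is the converse of Theorem~\ref{thm:cw}. By Theorem~\ref{thm:minor}, excluding a graph $H$ as a minor bounds local dimension exactly when $H$ is a minor of a Kelly tree. Every forest is such a minor, so the theorem contains the qualitative results on path-width, tree-width and planar cover graphs quoted in the introduction. It also gives new bounded classes. For instance, $H$ may be any graph whose blocks are edges and cycles.

\subsection{Local Dimension and Clique-Width}

We work with a two-sided version of local dimension, close to the covers by difference graphs in~\cite{Kim}. A \emph{threshold} is a pair $(\alpha,\beta)$ of real functions, each defined on a subset of $P$, such that $\alpha(x)\le\beta(y)$ whenever both values exist and $x\le y$. It \emph{covers} $(x,y)$ if $\alpha(x)>\beta(y)$. The \emph{load} of a family of thresholds is the largest number of its functions defined at a single point.

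For $A,B\subseteq P$, let $\lambda(A,B)$ be the least load needed to cover all $(x,y)\in A\times B$ with $x\not\le y$. This is monotone in $A$ and $B$. If every pair in $A\times B$ has $x\not\le y$, we call $A\times B$ a \emph{rectangle}, and one threshold covers it.

The pairs covered by a threshold contain no alternating cycle, that is, no cyclic sequence $(x_i,y_i)$ with $x_i\le y_{i+1}$. So they can all be reversed by one ple on the points involved. Adding one linear extension of $P$, we obtain
\begin{equation}\label{eq:lambda}
\ldim(P)\le\lambda(P,P)+1.
\end{equation}

\begin{lemma}\label{lem:step}
For all $K,n,c$, there is a constant $C$ with the following property. Suppose $P$ has a $K$-decomposition and $\lambda(A,B)>C$. Then, possibly after dualizing $P$ and exchanging $A$ with $B$, there are nodes $v_1,\dots,v_n$ whose sets $V(v_i)$ are pairwise disjoint, points $x_i\in A$ and sets $B_i\subseteq B\cap V(v_i)$ such that:
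\begin{enumerate}
\item all points of $B_i$ have the same type at $v_i$;
\item for $y\in B_j$, we have $x_i\le y$ if and only if $i\ne j$;
\item $\lambda(A\cap V(v_i),B_i)>c$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $B'\subseteq B$ \emph{heavy} if $\lambda(A,B')>c+1$, and call $A'\subseteq A$ \emph{heavy} if $\lambda(A',B)>c+1$. Given (1), a heavy $B_i$ satisfies (3), since the points of $A$ outside $V(v_i)$ cost only one rectangle. We assume that the conclusion fails, and we bound $\lambda(A,B)$ in terms of $K$, $n$ and $c$.

The \emph{meet} of two points is their nearest common ancestor. We prove the following claim by induction on $q$. The case $q=2K$ gives the lemma.

\medskip\noindent\textbf{Claim.} Let $A'\subseteq A$ and $B'\subseteq B$, and let $R$ be a connected set of internal nodes. Suppose that at each node of $R$, the number of types occurring in $A'$ plus the number occurring in $B'$ is at most $q$. Then the pairs $(x,y)\in A'\times B'$ with $x\not\le y$ and with meet in $R$ can be covered with bounded load.
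\medskip

For $q\le1$ there are no such pairs. For the inductive step we cut $R$ into pieces. This plays the part that Colcombet's factorization theorem~\cite{Col} plays in~\cite{JMPW}.

\smallskip\noindent\emph{Step 1: The pieces.}
Let $u$ be $r$ or a descendant of $r$. Say that $u$ is \emph{mixed for $r$} if $V(u)$ contains two points of $A'$, or two points of $B'$, with different types at $r$. The \emph{piece with top $r$} consists of $r$ and all nodes of $R$ that are mixed for $r$. It is connected. Its \emph{exits} are the children of its nodes that do not belong to it.

Begin with the top node of $R$, and start a new piece at each exit that lies in $R$. This partitions $R$. By construction:
\begin{itemize}
\item[($*$)] If $e\in R$ is an exit of the piece with top $r$, then all points of $B'\cap V(e)$ have the same type at $r$. The same holds for $A'$.
\end{itemize}

The pairs whose meet lies in one given piece can be covered with bounded load. If the top $r$ is not mixed for itself, the piece is $\{r\}$, and $2K$ rectangles suffice. Otherwise, split $A'\cap V(r)$ and $B'\cap V(r)$ according to type at $r$. Every node of the piece is mixed, so each of the resulting subproblems omits at least one type at each node. The inductive hypothesis applies to each of them.

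\smallskip\noindent\emph{Step 2: An auxiliary poset.}
The \emph{class} of $y\in B'$ at an ancestor $u$ is the set of points of $B'\cap V(u)$ having the type of $y$ at $u$. Let $\Pi$ be a piece with top $r$, and let $\theta$ be a type at $r$. Define $O(\Pi,\theta)$ to be the set of all $y\in B'\cap V(r)$ of type $\theta$ whose class at the exit of $\Pi$ containing $y$ is heavy.

Let $Q$ be the poset of height at most two whose lower points are those of $A'$, and whose upper points are the non-empty sets $O(\Pi,\theta)$, one for each index $(\Pi,\theta)$. Put $x<O$ when $x$ is below some point of $O$.

The poset $Q$ has bounded clique-width. To see this, attach each $O(\Pi,\theta)$ to the decomposition at the top of $\Pi$, and consider a node $u$. The relation of a set $O\subseteq V(u)$ to points outside $V(u)$ depends only on which types occur in $O$. For the sets $O$ attached at $u$ or outside its subtree, the trace $O\cap V(u)$ takes at most $2^K+K$ values: it is a union of classes at $u$, unless $u$ belongs to the piece of $O$. So the points of $A'\cap V(u)$ also have boundedly many types in $Q$.

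\smallskip\noindent\emph{Step 3: The dimension of $Q$ is bounded.}
Otherwise, Theorem~\ref{thm:jmpw} gives a large standard example $(x_i,O_i)$ in $Q$. We may assume that the sets $O_i$ come from distinct pieces $\Pi_i$, with tops $r_i$. By Ramsey's theorem, we may also assume that the sets $V(r_i)$ are pairwise disjoint or nested.

Suppose they are disjoint. Each $x_i$ lies in at most one of them, so we can pass to a large subfamily with $x_i\notin V(r_j)$ for $i\ne j$. Then $x_i$ is below all of $O_j$. Choose any point of $O_j$, let $v_j$ be the exit of $\Pi_j$ containing it, and let $B_j\subseteq O_j$ be its class at $v_j$. This is the conclusion of the lemma, contrary to our assumption.

So suppose $V(r_1)\supseteq V(r_2)\supseteq\cdots$. For each $i$ except the last, let $e_i$ be the exit of $\Pi_i$ that leads to $r_{i+1}$. We claim that $O_i\cap V(e_i)=\varnothing$. If not, then by $(*)$ all points of $O_{i+1}$ have the type of $O_i$ at $r_i$. Their classes at $e_i$ contain heavy classes, and so are heavy. Thus $O_{i+1}\subseteq O_i$, which is impossible in a standard example.

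Color each pair $i<j$ by recording whether $x_i\in V(r_j)$, whether $x_j\in V(e_i)$, and, if so, the number of the type of $x_j$ at $e_i$. Pass to a large homogeneous set.

We cannot have $x_i\in V(r_j)$ for all $i<j$. For the last $j$, the sets $O_i$ with $i<j$ lie outside $V(r_j)$, so these points $x_i$ would have distinct types at $r_j$. Nor can we have $x_j\notin V(e_i)$ for all $i<j$. For the first $i$, the later sets $O_j$ would then contain distinct sets of types at $e_i$.

Hence, for each $j$, the earlier points $x_i$ lie outside $V(r_j)$, and so are below all of $O_j$. The later points $x_i$ lie in $V(e_j)$ and have a common type there, so a single point $y\in O_j$ is above all of them. Let $v_j\ne e_j$ be the exit of $\Pi_j$ containing $y$, and let $B_j\subseteq O_j$ be the class of $y$ at $v_j$. Every $x_i$ with $i\neq j$ lies outside $V(v_j)$ and is below $y$, so it is below all of $B_j$. After discarding the last index, we again have the conclusion of the lemma.

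\smallskip\noindent\emph{Step 4: Assembling the cover.}
Each linear extension of $Q$ gives a threshold. Let $\alpha(x)$ be the position of $x$, and let $\beta(y)$ be the least position of a set $O$ containing $y$. By Step 3, boundedly many thresholds cover every pair $(x,y)$ such that $y\in O$ and $x\not<O$ for some $O$.

Call a piece with top $r$ \emph{light} if $B'\cap V(r)$ is not heavy. The maximal light pieces have disjoint sets $V(r)$. So the pairs with meet in a light piece can be covered with load at most $c+1$.

Fix $y\in B'$. List the pieces containing its ancestors as $\Pi_1,\Pi_2,\dots$, beginning with the nearest, and let $\Pi_j$ be the first that is not light. By $(*)$, the class of $y$ at the top of $\Pi_{j+1}$ is heavy. Hence $y$ belongs to some $O=O(\Pi_{j+2},\theta)$, provided that $\Pi_{j+2}$ exists. If $x\not\le y$ and the meet lies in $\Pi_i$ with $i\ge j+3$, then $x$ does not descend from the top of $\Pi_{j+2}$. So $x\not<O$, and the pair is already covered. The remaining pairs with second point $y$ therefore have their meets in at most three pieces.

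Apply the dual of Steps 2--4 to $A'$. Each point is now involved in uncovered pairs for at most six pieces. For each piece, use the cover from Step 1, restricted to the points still involved. The total load is bounded, which proves the claim and the lemma.
\end{proof}

Call a standard tree \emph{separated} if each non-empty word $\tau$ can be assigned a node $v_\tau$ so that:
\begin{itemize}
\item $V(v_\tau)$ contains the leaves under $\tau$, and all $x_\rho$ with $\rho$ properly extending $\tau$;
\item the leaves under $\tau$ have the same type at $v_\tau$;
\item siblings have disjoint sets $V(v_\tau)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:cw}]
We show that the tree can be taken to be separated. Fix the branching $n$. We claim that if $\lambda(A,B)$ is large in terms of $h$ and $h'$, then one of two things exists:
\begin{itemize}
\item a separated standard tree of height $h$, with its points $x_\tau$ in $A$ and its leaves in $B$;
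\item such a tree of height $h'$ in the dual, with the roles of $A$ and $B$ exchanged.
\end{itemize}
Use induction on $h+h'$. A tree of height $0$ is a single leaf, so we may assume $h,h'>0$. Apply Lemma~\ref{lem:step}. By symmetry, assume that no dualization is needed. Apply the inductive hypothesis, with $h-1$ and $h'$, to each pair $(A\cap V(v_i),B_i)$. If one of them yields a dual tree, we are done. Otherwise the $n$ trees obtained, together with $x_1,\dots,x_n$, form a separated tree of height $h$. The theorem now follows from~\eqref{eq:lambda}.
\end{proof}

\subsection{Rerouting Two Paths}

To turn a standard tree into a minor, we must move two paths out of the way of a large part of the tree. Throughout, $G$ is the cover graph of $P$.

A \emph{subtree of order $m$} of a standard tree is given by a set of leaves whose words branch like the complete $m$-ary tree of height $m$, together with the points $x_{\sigma i}$ at the branchings. It is again a standard tree, and it is separated if the original tree is. The following fact belongs to the circle of Milliken's theorem~\cite{Mil}.

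\begin{lemma}\label{lem:ramsey}
If the pairs of leaves of a standard tree of large order are colored with a fixed number of colors, then some subtree of large order has all pairs colored alike.
\end{lemma}
\begin{proof}
For colorings of single leaves, give each word the most frequent color among its children. This yields a large monochromatic subtree.

For pairs, choose subtrees of rapidly increasing orders under many children of the root. Working from the last to the first, use the result for single leaves to shrink them until the color of a pair from different children depends only on the two children. By Ramsey's theorem, we may assume that this color is constant. Assign it to the root, and repeat within each child.

Finally, a tree of height $\sum h_i$ with colored branching nodes contains, for some $i$, a tree of height $h_i$ with the same branching whose branching nodes all have color $i$. This follows by induction on $\sum h_i$.
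\end{proof}

The \emph{hull} $H(\cgS)$ of a standard tree $\cgS$ is the set of points that are above one of its points $x_\tau$ and below one of its leaves. The hull is convex. It induces a connected subgraph of $G$ when the order is at least $3$, since any two leaves are then above a common $x_i$. Let $\cgS_\tau$ consist of the leaves under $\tau$ and the points $x_\rho$ with $\rho$ properly extending $\tau$. Put $H_\tau=H(\cgS_\tau)$. We use two facts repeatedly.
\begin{itemize}
\item No point above $x_\tau$ is below a leaf under $\tau$. In particular, no such point lies in $H_\tau$.
\item If $\cgS$ is separated, then siblings have disjoint hulls. Indeed, a point outside $V(v_\tau)$ that is below one leaf under $\tau$ is below all of them, and so is above no $x_\rho$ of $\cgS_\tau$. Thus $H_\tau\subseteq V(v_\tau)$.
\end{itemize}

Let $m\ge3$. A directed path $W$ is \emph{$m$-dense} for $\cgS$ if it meets the hull of every subtree of order $m$. For a leaf $y$, let $p_W(y)$ be the position on $W$ of the last vertex below $y$, or $0$ if there is none. A vertex of $W$ in the hull of a subtree has its position in the interval $(\min p_W,\max p_W]$, where the extremes are taken over the leaves of that subtree.

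Suppose $W$ is $m$-dense. Then $p_W$ is not constant on any subtree of order $m$. By Lemma~\ref{lem:ramsey}, we can pass to a large subtree on which $p_W$ is strictly monotone in the lexicographic order. Reversing the alphabet if necessary, we take it to be increasing. The hulls of successive siblings then meet $W$ in successive disjoint intervals. In this situation we also have:
\begin{itemize}
\item[($\dagger$)] If $\cgS$ has order at least $m+m'+1$, then there are consecutive siblings $\pi,\rho$, in this order, such that $\cgS_\pi$ and $\cgS_\rho$ have order at least $m'$, and there is a directed path $E\subseteq H(\cgS)$ from $x_\rho$ to $W$. The path $E$ meets $W$ only in its last vertex, and that vertex comes after all of $W\cap H_\rho$.
\end{itemize}
To see this, apply density to a subtree that branches in the first $m$ positions and uses the letters $2,\dots,m+1$ there. Some $x_\rho$ of this subtree is below a vertex of $W$ in the hull. Stop a directed path between them at its first vertex on $W$. That vertex is below no leaf under $\rho$, so it comes after $W\cap H_\rho$.

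We say that a set \emph{joins} two paths if it is connected, is disjoint from both, and has a neighbor on each.

\begin{lemma}\label{lem:two}
Let $m\geq3$. Let $W$ and $F$ be directed paths such that no vertex of $F$ is below a vertex of $W$. Suppose both are $m$-dense for a separated tree $\cgS$ whose order is large in terms of $m$. Then $G[W\cup F\cup H(\cgS)]$ contains disjoint paths $W^*$ and $F^*$, with the same ends as $W$ and $F$ respectively, and a set joining them that contains the hull of a subtree of order $m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:ramsey}, we may assume that $p_W$ is increasing and $p_F$ is monotone. Draw $W$ from left to right. Draw $F$ in the direction in which the hulls of siblings appear in order.

A \emph{rung} is a path from $F$ to $W$ with no interior vertex on either. A \emph{cross} is a pair of disjoint rungs whose ends appear in opposite orders on $W$ and $F$. A \emph{chord over} a subtree is a rung that avoids its hull, starts on $F$ to the left of that hull, and ends on $W$ to the right of it.

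We first show that the hull of every large subtree contains a chord over a large subtree. Apply $(\dagger)$ to the given subtree. By density, there is a vertex $v\in F\cap H_\pi$. Take a leaf $y$ under $\pi$ with $v\le y$, and directed paths $P_1$ from $v$ to $y$ and $P_2$ from $x_\rho$ to $y$. The connected graph $P_1\cup P_2\cup E$ avoids $H_\rho$.

The hypothesis on $F$ and $W$ shows that $P_1$ avoids $W$ and that $E$ avoids $F$. The path $P_2$ avoids $W$, because a vertex of $W$ below $y$ is below every leaf under $\rho$. Vertices of $F$ on $P_1$ lie in $H_\pi$, to the left of $H_\rho$. A vertex of $F$ on $P_2$ has position at most $p_F(y)$, and greater than every value of $p_F$ under $\rho$. This can happen only when $p_F$ is decreasing, and then that vertex is also to the left of $H_\rho$. So $P_1\cup P_2\cup E$ contains a chord over $\cgS_\rho$.

The hull $H_\rho$ is connected and meets both paths, so it contains a rung. This rung forms a cross with the chord. Thus the hull of every large subtree also contains a cross.

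Now choose a cross $T_0$ in the hull of the first child of the root. In the hull of the second child, choose a chord $c_1$ over a large subtree $\cgS'$. In the hulls of the first three children of $\cgS'$, choose respectively a cross $T_1$, a chord $c_2$ over a subtree $\cgS''$ of order at least $m$, and a rung $c_3$. These five objects are pairwise disjoint. We form two disjoint paths from left to right.
\begin{itemize}
\item The first follows $F$, takes $c_1$, and finishes along $W$.
\item The second follows $W$ to $T_1$ and switches to $F$ by the rung of $T_1$ that leaves $W$ first. It then takes $c_2$ back to $W$, takes $c_3$ to $F$, and finishes along $F$.
\end{itemize}
Both paths avoid $H(\cgS'')$. Consider the component of the remaining graph that contains this hull. It has a neighbor on the first path: from the left end of $c_1$, continue along $F$, take the other rung of $T_1$, and follow $W$ into $H(\cgS'')$. It has a neighbor on the second path: follow $W$ from $H(\cgS'')$ to the right end of $c_2$.

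The two paths have exchanged the right ends of $W$ and $F$. Exchanging them once more at $T_0$ gives $W^*$ and $F^*$.
\end{proof}

\begin{lemma}\label{lem:cell}
Let $m\geq3$. Let $W$ and $Z$ be directed paths starting at $w$ and $z$, with no vertex of one comparable to a vertex of the other. Let $\cgS$ be a separated tree whose order is large in terms of $m$, and whose leaves are all above both $w$ and $z$. Let $D$ consist of $W$, $Z$, $H(\cgS)$, and all points that are above $w$ or $z$ and below a leaf.

Then $G[D]$ contains disjoint paths $W^*$ and $Z^*$, with the same ends as $W$ and $Z$ respectively, and a set joining them that contains the hull of a subtree of order $m$.
\end{lemma}
\begin{proof}
Suppose first that the hull of some subtree of order $m$ avoids both paths. A directed path from $w$ to one of its leaves avoids $Z$, and one from $z$ avoids $W$. So the component of $G[D]-W-Z$ containing that hull joins $W$ and $Z$. We may therefore assume that there is no such subtree.

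Take $m_1$ large in terms of $m$. If both paths are $m_1$-dense, apply Lemma~\ref{lem:two} with $m_1$ in place of $m$. Otherwise, by symmetry, we may replace $\cgS$ by a subtree of order $m_1$ whose hull avoids $Z$. Then $W$ is $m$-dense.

Make $p_W$ increasing, and apply $(\dagger)$ with $m'$ large in terms of $m$. Take a directed path from $z$ to a leaf under $\rho$, and let $F$ be its part from its last vertex on $Z$. No vertex of $F$ is below a vertex of $W$.

If $F$ is $m$-dense for $\cgS_\pi$, apply Lemma~\ref{lem:two} to $W$, $F$ and $\cgS_\pi$. The path $W^*$ and the joining set avoid $Z$, while $F^*$ has an end on $Z$. So the component of $G[D]-W^*-Z$ containing the joining set joins $W^*$ and $Z$.

Otherwise, $F$ avoids the hull of some subtree of $\cgS_\pi$ of order $m$. That hull contains a vertex $v$ of $W$ and a leaf $y\ge v$. Let $Y$ be the union of $E$, a directed path from $v$ to $y$, and a directed path from $x_\rho$ to $y$. Then $Y$ is connected and avoids $Z$, $F$ and $H_\rho$. Reroute $W$ through $Y$, between $v$ and the end of $E$, to obtain $W^*$.

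The path $W^*$ avoids $H_\rho$. The component of $G[D]-W^*-Z$ containing $H_\rho$ reaches $Z$ along $F$, and it reaches $W^*$ along $W$.
\end{proof}

\subsection{Local Dimension and Excluded Minors}

The next lemma finds the two spines of a Kelly graph. Kelly subposets are extracted from posets of bounded tree-width in~\cite{JMPW}. We need them to be based on a prescribed standard example, so we include the argument.

\begin{lemma}\label{lem:spines}
Suppose the cover graph of $P$ has bounded tree-width, and let $(x_i,y_i)$ be a large standard example in $P$. Then some large subfamily can be renumbered so that there are points $w_i,z_i\ge x_i$ with
\[
w_i\le w_j,\qquad z_j\le z_i,\qquad w_i\le y_j,\qquad z_j\le y_i\qquad\text{whenever $i<j$.}
\]
\end{lemma}
\begin{proof}
Use the decomposition with the sets $S(u)$. Descend from the root, always to a child containing at least half of the remaining points $x_i$. After renumbering, we have a long descending sequence of nodes $u_i$ with $x_i\in V(u_i)\setminus V(u_{i+1})$.

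A set $V(u)$ can contain exactly one point from only boundedly many of the pairs, since the points $x_i$ so isolated have distinct types at $u$, as do the points $y_i$. By Ramsey's theorem, we may therefore assume that $y_i\notin V(u_j)$ and $y_j\in V(u_i)$ whenever $i<j$.

Fix a directed path $Q_{ij}$ from $x_i$ to $y_j$ for all $i\ne j$. When $i<l<j$, both $Q_{ij}$ and $Q_{ji}$ meet $S(u_l)$. Number the vertices of each set $S(u_l)$, and apply Ramsey's theorem for triples. We may then assume that there are vertices $s_l$ and $t_l$ with $s_l\in Q_{ij}$ and $t_l\in Q_{ji}$ whenever $i<l<j$.

Apart from the two extreme indices, the vertices $s_l$ lie on one directed path. For $l<i<l'$ we cannot have $s_{l'}\le s_l$, since this would give $x_i\le y_i$. So $s_l<s_{l'}$, and similarly $t_{l'}<t_l$. Keep the even indices away from the ends, and put $w_i=s_{i+1}$ and $z_i=t_{i-1}$.
\end{proof}

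\begin{proof}[Proof of Theorem~\ref{thm:minor}]
If $\cgC$ contains every Kelly tree, apply Theorem~\ref{thm:kelly}. Otherwise $\cgC$ omits a planar graph, so it has bounded tree-width by the theorem of Robertson and Seymour~\cite{RS}. It is therefore enough to prove the following statement for every $h$:
\begin{quote}
For all $k$ and $n$, if the cover graph $G$ of $P$ has tree-width less than $k$ and $\ldim(P)$ is sufficiently large, then $R(n,h)$ is a minor of $G$.
\end{quote}
This is trivial for $h=0$. We assume it for $h$ and prove it for $h+1$.

\smallskip\noindent\emph{The spines.}
By the proof of Theorem~\ref{thm:cw}, and after dualizing if necessary, $P$ contains a large separated standard tree. For each letter $i$, let $B_i$ be the set of leaves under $i$, and choose $y_i\in B_i$. Apply Lemma~\ref{lem:spines} to the pairs $(x_i,y_i)$.

The sets $V(v_j)$ are disjoint, so we can pass to a large subfamily in which $w_i,z_i\notin V(v_j)$ for $i\ne j$. Number it $0,1,\dots,N+1$. The points of $B_i$ have a common type at $v_i$, so $w_{i-1}$ and $z_{i+1}$ are below all of $B_i$.

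Let $W$ be a directed path through $w_1,\dots,w_N$, and let $Z$ be a directed path through $z_N,\dots,z_1$, each beginning and ending with the listed points. No vertex of $W$ is comparable to a vertex of $Z$. A comparability would give $x_0\le y_0$ or $x_{N+1}\le y_{N+1}$.

\smallskip\noindent\emph{Disjoint cells.}
For $1<i<N$, let $U_i$ be the union of the following sets:
\begin{enumerate}
\item the segment $W_i$ of $W$ from $w_{i-1}$ to $w_i$, and the segment $Z_i$ of $Z$ from $z_{i+1}$ to $z_i$;
\item a directed path from $x_i$ to $w_i$;
\item a directed path from $x_i$ to $z_i$;
\item the points above $w_{i-1}$ and below some point of $B_i$;
\item the points above $z_{i+1}$ and below some point of $B_i$;
\item the hull $H_i$.
\end{enumerate}
The set $U_i$ is connected. It meets $W$ only in $W_i$. Indeed, a vertex of $W$ at or before $w_{i-1}$ is below all of $B_i$, and so is above neither $x_i$ nor any $x_\rho$ of $\cgS_i$. A vertex at or after $w_i$ is below no point of $B_i$. In the same way, $U_i$ meets $Z$ only in $Z_i$.

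For each of the items (2)--(6), the sets with different indices are disjoint. For (6), this is because the tree is separated. For (2)--(5), a point common to indices $i<j$ would put $x_i$ below a point of $B_i$, or $x_j$ below a point of $B_j$. Thus each vertex belongs to at most seven sets $U_i$.

Replace each bag of a tree-decomposition of $G$ by the indices of the sets $U_i$ that meet it. This shows that the intersection graph of these sets has tree-width less than $7k$, and so is $7k$-colorable. Hence we can select $n$ pairwise disjoint sets $U_i$.

\smallskip\noindent\emph{Inside one cell.}
Fix a selected index $i$. Let $W_i'$ and $Z_i'$ be the initial parts of $W_i$ and $Z_i$ consisting of the vertices that are below some point of $B_i$. Apply Lemma~\ref{lem:cell} to $W_i'$, $Z_i'$ and $\cgS_i$, and substitute the resulting paths into $W$ and $Z$. We obtain a set $K\subseteq U_i$ that joins the two new subpaths and contains the hull of a large subtree $\cgS'$.

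The paths in (2) and (3) lie above $x_i$, so they avoid everything used in Lemma~\ref{lem:cell}. They contain a path from $W_i\setminus W_i'$ to $Z_i\setminus Z_i'$ with no interior vertex on $W$ or $Z$. Its ends are incomparable, so it has an interior vertex. This path and $K$ provide the vertices $x_i$ and $y_i$ of a Kelly cell, with their attachments in the required order on both spines.

\smallskip\noindent\emph{Attaching a smaller Kelly tree.}
It remains to find in $K$ a model of $R(n,h)$ whose root branch set has a neighbor on each of the two new subpaths. Choose $s,t\in K$ having such neighbors. From $s$ and $t$, follow paths in $K$ until they first meet the hull of a child of the root of $\cgS'$. Say these children are $a$ and $b$, and choose a child $j\notin\{a,b\}$. In the notation of $\cgS'$, add $H_a$, $H_b$, and directed paths from $x_j$ to leaves under $a$ and $b$. We obtain a connected set $Y\subseteq K$ that contains $s$ and $t$ and avoids $H_j$.

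The set $H_j$ is convex, so its cover graph is $G[H_j]$. By Lemma~\ref{lem:lower}, it has large local dimension. By induction, $G[H_j]$ contains a model of $R(2n+2,h)$. If $h=0$, we simply use $Y$ as the root, so assume $h>0$.

Take a shortest path in $K$ from $Y$ to this model. It arrives in some cell $l$ of the outermost Kelly graph, or in the copy attached to that cell. The Kelly graph has an automorphism that reverses the order of the cells and exchanges the two spines, so we may assume $l\le n+1$. Contract into a single vertex the set $Y$, the connecting path, and the first $l+1$ cells with their attached copies, leaving out only the vertex $z_{l+1}$ of the model. At least $n$ cells remain, and they give the required rooted model of $R(n,h)$.

Doing this in all $n$ selected cells produces $R(n,h+1)$ as a minor of $G$.
\end{proof}

\section{Summary Listing of Open Problems}

The following questions are not answered by our methods.
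\begin{enumerate}
\item Is Dilworth's bound also best possible for Boolean dimension? This is the first problem of~\cite{BPSTT}. The proof of Theorem~\ref{thm:width} uses the fact that a ple respects the order of each chain, and the linear orders in a Boolean realizer need not do so.
\item How fast does local dimension grow when $R(n,h)$ is excluded as a minor? Our arguments give very large bounds, and we have not tried to optimize them.
\item Does the conclusion of Theorem~\ref{thm:cw} hold for posets with planar cover graphs, or with cover graphs excluding any fixed minor? For dimension and standard examples, see the discussion in~\cite{BHMST}.
\end{enumerate}

\end{document}
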